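\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\coeff}{\mathfrak{c}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\heb}{\mathrm{h}}

\begin{document}

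\title{Weak equivalence and sofic entropy by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carderi proved that every pmp action of a countable group is weakly equivalent to a standard one, and that the sofic entropy of profinite actions of free groups and of $\PSL_k(\bz)$ depends on the sofic approximation. We give self-contained proofs of both theorems. The first takes a few lines, by a known selection argument, which also gives the compactness of the space of weak equivalence classes.

For the second we give a direct argument, based on one inequality about maps between finite sets. It treats all the groups at once and uses no ultraproducts, rigidity theorems, property (T) or automorphic forms. The one spectral estimate that it needs is proved here by counting $2\times2$ matrices.
\end{abstract}

\maketitle

\section*{Introduction}

Let $a$ be a probability measure preserving (pmp) action of a countable group $G$ on an arbitrary probability space $(X,\mu)$. A finite set $F\subset G$ and a measurable partition $\alpha=(A_1,\dots,A_k)$ determine a vector of \textit{statistics}
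\[\coeff(a,F,\alpha):=\bigl(\mu(A_i\cap gA_j)\bigr)_{i,j\le k,\ g\in F}.\]
Write $C_{F,k}(a)$ for the closure of the set of these vectors as $\alpha$ varies. Following Kechris \cite{Kechris}, $a$ is \textit{weakly contained} in $b$, or $a\prec b$, when $C_{F,k}(a)\subset C_{F,k}(b)$ for all $F$ and $k$. The actions are \textit{weakly equivalent} when equality always holds. See \cite{BK} for a survey.

The paper \cite{Carderi} of Carderi has two principal theorems, one on weak equivalence and one on sofic entropy. Here is the first.

\begin{thmi}\label{thma}
Every pmp action $a$ of a countable group has a factor on a standard probability space which is weakly equivalent to $a$. If the space of $a$ is diffuse, so is the space of the factor.
\end{thmi}

Hausdorff convergence of all the sets $C_{F,k}$ defines a metrizable topology on weak equivalence classes, called the WC-topology in \cite{Carderi}. Carderi uses Theorem \ref{thma} to reprove the compactness theorem of Ab\'ert and Elek \cite{AEspace} in the following form.

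\begin{thmi}\label{thmb}
Along a non-principal ultrafilter $\ul$, every sequence $(a_n)_n$ of pmp actions of $G$ converges to an action on a standard space, which is weakly equivalent to the ultraproduct $a_\ul$. The space of classes of actions on diffuse or finite uniform spaces is compact.
\end{thmi}

We prove both in Section \ref{sec:limits}, by coding countably many partitions into a shift space. This avoids the weak topology on actions and the point realization of measure algebras, and the Loeb measure is needed only in the clause that mentions $a_\ul$. We claim no new idea for these two theorems. The choice of partitions with dense statistics is in \cite[Section 4]{AEspace}, the coding is standard (see \cite[Section 2.2]{BK}), and the weak$^*$ limit is that of Hatami, Lov\'asz and Szegedy \cite{HLS}. Our contribution is the proof of the second theorem.

\subsection*{Sofic entropy}

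Bowen's entropy \cite{Bowen} is defined relative to a sofic approximation, and it is $-\infty$ when the action has no finite models there. By a \textit{normal chain} we mean a decreasing sequence $(H_j)_j$ of finite index normal subgroups of $G$ with trivial intersection. The actions on the sets $G/H_j$ form a sofic approximation $\Sigma_{(H_j)}$, and their inverse limit is a free profinite action $a^{(H_j)}$.

\begin{thmi}\label{thmc}
Let $G$ be a free group of rank $2,3,\dots,\aleph_0$, or $\PSL_k(\bz)$ with $k\ge2$. There are normal chains $(H^r_j)_j$, $r\in\br$, such that
\[\heb_{\Sigma_{(H^r_j)}}\bigl(a^{(H^s_j)}\bigr)>-\infty\quad\Longleftrightarrow\quad r=s.\]
\end{thmi}

Rank at least two is implicit in \cite{Carderi}: for $\bz$ the entropy does not depend on the approximation.

The proof in \cite{Carderi} passes through ultraproducts and Theorem \ref{thmb} to reach a family of weakly incomparable actions constructed by Ab\'ert and Elek \cite{AEprof}. That construction rests on their rigidity theorem, by which a finite action weakly contained in a strongly ergodic action is a factor of it. Ioana and Tucker-Drob \cite{ITD} later gave a short proof of a more general rigidity theorem. With either proof, strong ergodicity must still be supplied. It comes from property (T) when $k\ge3$, and from Selberg's theorem \cite{Selberg} and a passage to finite index subgroups in the other cases.

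We need none of these results. Our actions are not shown to be strongly ergodic, because we look only at one free subgroup $L$ of rank two, common to all the groups in the theorem. A model of an action of level $p$ in an action of level $n$ prime to $p$ is an almost equivariant map between two finite sets. Its graph is then almost invariant under $L$. But the image of $L$ contains an element which acts on the target only and moves the graph off itself. This contradicts a spectral gap for the congruence quotients of $L$ (Lemma \ref{lem:graph}).

That gap is a weak form of Selberg's theorem. We prove it in Section \ref{sec:gap} so as to leave no deep input; a reader who grants it needs only Section \ref{sec:entropy}. The method, which plays a multiplicity bound against a count of congruence matrices, is due to Huxley \cite{Huxley} and Sarnak and Xue \cite{SX}; see also \cite{DSV,Gamburd}. We apply it to a finitely supported random walk, so that the trace formula is the trace of a finite matrix. Indexing profinite actions by sets of primes goes back at least to \cite{Ioana,AEprof}. Viewing an almost equivariant map as an almost invariant vector is a familiar device in rigidity theory. A prototype of our obstruction is the example of bipartite and far from bipartite approximations in \cite[Section 3.1]{BowenIntro}.

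\section{Standard factors and limits of actions}\label{sec:limits}

We regard a partition into $k$ sets, some possibly empty, as a measurable map to $[k]=\{1,\dots,k\}$. Given partitions $\alpha_j:X\to[k_j]$ for $j\ge1$, their \textbf{coding map} is
\[\Phi:X\to Y:=\Bigl(\prod_j[k_j]\Bigr)^G,\qquad \Phi(x):=\bigl(\alpha_j(g^{-1}x)\bigr)_{j,g}.\]
The space $Y$ is compact and metrizable, and $\Phi$ is measurable and equivariant for the shift action on $Y$. Moreover $\alpha_j=\beta_j\circ\Phi$, where $\beta_j$ is the clopen partition of $Y$ given by the coordinate $(j,1_G)$.

\subsection{Standard factors}

\begin{proof}[Proof of Theorem \ref{thma}]
There are countably many pairs $(F,k)$, and each $C_{F,k}(a)$ lies in a Euclidean space. So we can choose partitions $\alpha_1,\alpha_2,\dots$ whose statistics include a dense subset of every $C_{F,k}(a)$. Let $\Phi$ be their coding map and let $b$ be the shift action on $(Y,\Phi_*\mu)$. This is a standard factor of $a$, and pulling back partitions shows that $b\prec a$. Since $\beta_j$ has the same statistics as $\alpha_j$, we also have $a\prec b$.

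If $X$ is diffuse, it has partitions into $k$ sets of measure $1/k$ for every $k$. As $a\prec b$, the space $Y$ has partitions into sets of measure less than $2/k$, so it has no atoms.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thmb}]
Let $a_n$ act on $(X_n,\mu_n)$. The non-empty closed subsets of a cube form a compact space in the Hausdorff metric, so $D_{F,k}:=\lim_\ul C_{F,k}(a_n)$ exists. Its points are exactly the limits $\lim_\ul\coeff(a_n,F,\alpha^n)$, where $\alpha^n:X_n\to[k]$.

Choose countably many sequences $(\alpha_j^n:X_n\to[k_j])_n$, $j\ge1$, whose limiting statistics include a dense subset of every $D_{F,k}$. Let $\Phi_n:X_n\to Y$ be the coding map of $(\alpha^n_j)_j$, and let $\nu$ be the weak$^*$ limit of $(\Phi_n)_*\mu_n$ along $\ul$. It is shift invariant; call the resulting action $b$. For every clopen partition $\beta$ of $Y$,
\[\coeff(b,F,\beta)=\lim_\ul\coeff(a_n,F,\beta\circ\Phi_n).\]
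Taking $\beta=\beta_j$ gives $D_{F,k}\subset C_{F,k}(b)$. Clopen partitions approximate all Borel partitions in measure, which gives the opposite inclusion. So $a_n\to b$ along $\ul$.

By the construction of the ultraproduct space \cite{Loeb,CKT}, each of its measurable sets agrees up to a null set with an ultraproduct of measurable sets $A_n\subset X_n$, and has measure $\lim_\ul\mu_n(A_n)$. Hence the statistics of $a_\ul$ are the limits described above, and $C_{F,k}(a_\ul)=D_{F,k}=C_{F,k}(b)$.

Finally, suppose that each $X_n$ is diffuse or finite uniform. If $\lim_\ul|X_n|$ is finite, then $a_\ul$ is a finite uniform action. Otherwise the $X_n$ have partitions into $k$ sets whose measures tend to $1/k$ along $\ul$, and $\nu$ is diffuse as before. So every sequence in our metrizable space has a cluster point in it.
\end{proof}

\section{Congruence quotients of a free group}\label{sec:gap}

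Let $L<\SL_2(\bz)$ be the subgroup generated by
\[w_+=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad w_-=\begin{pmatrix}1&0\\2&1\end{pmatrix}.\]
It is free on these two generators and has finite index \cite{Sanov}. For $n$ odd and squarefree, put
\[Q_n:=\prod_{q\mid n}\SL_2(\bF_q)\quad(q\text{ prime}),\qquad L(n):=\ker(L\to Q_n).\]
The reduction $L\to Q_n$ is onto. Indeed, the two elements $w_\pm^{n/q}$ generate the factor $\SL_2(\bF_q)$ and are trivial in the other factors.

\begin{prop}\label{prop:gap}
There are a finite symmetric set $S\subset L$ containing $1$, a number $0<\lambda<1$ and an integer $q_0\ge7$ with the following property. If $n$ is a product of distinct primes $\ge q_0$, and $\pi$ is a finite dimensional unitary representation of $Q_n$ without non-zero invariant vectors, then
\[\Bigl\|\frac1{|S|}\sum_{g\in S}\pi(g)\Bigr\|\le\lambda.\]
\end{prop}

We fix $\eta:=1/24$. The letter $C$ denotes positive absolute constants, which may change from line to line. Matrices carry the operator norm. Thus for $g\in\SL_2(\br)$ we have $\|g^{-1}\|=\|g\|\ge1$, and the minimum of $|gv|$ over unit vectors $v$ is $1/\|g\|$.

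\subsection{A random walk}

Let $\sigma$ be the uniform probability measure on $S:=\{g\in L:\|g\|\le R\}$. The next lemma is a discrete form of the classical estimate for Harish-Chandra's spherical function.

\begin{lem}\label{lem:walk}
If $R$ is large enough, then $\sigma^{*m}(\gamma)\le R^{(\eta-1)m}/\|\gamma\|$ for all $m\ge1$ and $\gamma\in L$.
\end{lem}

\begin{proof}
A positive proportion of the integer pairs in $[1,T]^2$ are coprime, and each coprime pair is the first column of a matrix in $\SL_2(\bz)$ with entries in $[0,T]$. Since $L$ has finite index, it follows that $|S|\ge R^2/C$ for large $R$. We claim that
\begin{equation}\label{eq:sum}
\sum_{g\in S}|gv|^{-1}\le CR\log R\qquad\text{for every unit vector }v\in\br^2.
\end{equation}
Let $\kappa$ be the rotation taking $(1,0)$ to $v$, and consider the points $z_g:=(g\kappa)^{-1}\cdot i$ of the upper half-plane. We have $\im z_g=|gv|^{-2}$, and the hyperbolic distance from $i$ to $z_g$ is $2\log\|g\|$. Since $L$ is discrete and torsion free, there is $0<\eps<1/2$, independent of $v$ and $R$, such that the discs of radius $\eps$ about the $z_g$ are disjoint. On each disc the imaginary part is within a factor $2$ of its value at the centre. For $g\in S$ the discs lie in the region
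\[\Omega:=\{x+iy:\ x^2+y^2+1\le4R^2y\},\]
because $(x^2+y^2+1)/y=2\cosh d(i,x+iy)$. On $\Omega$ we have $|x|\le2R\sqrt y$ and $(4R^2)^{-1}\le y\le4R^2$. Therefore
\[\sum_{g\in S}|gv|^{-1}\le C\int_\Omega\sqrt y\,\frac{dx\,dy}{y^2}\le CR\int_{1/(4R^2)}^{4R^2}\frac{dy}y,\]
which proves \eqref{eq:sum}.

For large $R$ we conclude that $\sum_g\sigma(g)|gv|^{-1}\le R^{\eta-1}|v|^{-1}$ for all $v\ne0$. Iterating gives
\[\sum_{\gamma}\sigma^{*m}(\gamma)\,|\gamma v|^{-1}\le R^{(\eta-1)m}|v|^{-1}.\]
Keep only the term of the given $\gamma$, and choose a unit vector $v$ with $|\gamma v|=1/\|\gamma\|$.
\end{proof}

From now on $R>1$ is fixed so that the lemma holds. This also fixes $S$.

\subsection{Counting matrices}

\begin{lem}\label{lem:count}
For odd squarefree $n\ge3$ and for $N\ge1$,
\[\sum_{\gamma\in L(n),\ \|\gamma\|\le N}\frac1{\|\gamma\|}\le CN^\eta\Bigl(1+\frac N{n^3}\Bigr).\]
\end{lem}

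\begin{proof}
We count the matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in L(n)$ of norm at most $M$, where $M\ge1$. If $bc=0$, then $a=d=1$, and there are at most $6M$ of them.

If $bc\ne0$, then $n\le M$, so there are at most $3M/n$ choices for $a$. The number $a+d-2=bc-(a-1)(d-1)$ is divisible by $n^2$, which leaves at most $1+4M/n^2$ choices for $d$. Then $bc=ad-1$ is a known non-zero integer of absolute value at most $M^2$. An integer $t\ge1$ has at most $Ct^{\eta/2}$ divisors, so there are at most $CM^\eta$ choices for $(b,c)$.

The total is at most $CM^{1+\eta}(1+M/n^3)$. Hence the matrices with $2^j\le\|\gamma\|<2^{j+1}$ contribute at most $C2^{j\eta}(1+2^j/n^3)$ to the sum. Add these bounds over $1\le2^j\le N$.
\end{proof}

\subsection{The spectral gap}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We may assume that $\pi$ is irreducible, so that it is a tensor product of irreducible representations $\pi_q$ of the factors of $Q_n$. Removing from $n$ the primes at which $\pi_q$ is trivial, we may assume that $n>1$ and that no $\pi_q$ is trivial.

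We first recall Frobenius' bound on the dimension. The conjugates of $w_+$ generate $\SL_2(\bF_q)$, so $\pi_q(w_+)$ has an eigenvalue $\zeta\ne1$, with $\zeta^q=1$. Diagonal matrices conjugate $w_+$ to $w_+^{t^2}$ for every $t\in\bF_q^\times$, so all the $\zeta^{t^2}$ are eigenvalues. Hence $\dim\pi_q\ge(q-1)/2\ge\sqrt q$, as $q\ge7$. It follows that $\dim\pi\ge\sqrt n$.

Let $m$ be the least even integer with $N:=R^m\ge n^3$, so that $N\le R^2n^3$. In the regular representation of $Q_n$, the operator defined by $\sigma^{*m}$ is positive and has trace $|Q_n|\,\sigma^{*m}(L(n))$. That representation contains $\dim\pi$ copies of $\pi$, and $\pi(\sigma)$ is self-adjoint. Now $|Q_n|\le n^3$, and $\sigma^{*m}$ is supported on matrices of norm at most $N$. So the two lemmas give
\[\sqrt n\,\|\pi(\sigma)\|^m\le n^3\sigma^{*m}(L(n))\le n^3N^{\eta-1}\cdot CN^\eta\Bigl(1+\frac N{n^3}\Bigr)\le CN^{2\eta}.\]
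Since $\sqrt n\ge(N/R^2)^{1/6}=R^{-1/3}N^{4\eta}$, we obtain $\|\pi(\sigma)\|^m\le CR^{1/3}N^{-2\eta}$. As $N\ge q_0^3$, this is at most $N^{-\eta}=R^{-\eta m}$ once $q_0$ is large enough. Take $\lambda:=R^{-\eta}$.
\end{proof}

\section{Sofic entropy}\label{sec:entropy}

Fix $S$, $\lambda$ and $q_0$ as in Proposition \ref{prop:gap}, and let $\mathcal P$ be the set of primes $\ge q_0$.

\subsection{Finite models}

We use Kerr's formulation \cite{Kerr}, as \cite{Carderi} does. Let $a$ be a pmp action on $(X_a,\mu)$, let $\alpha$ be a finite partition, and let $F\subset G$ be a finite set containing $1$. Write $\alpha_F:=\bigvee_{g\in F}g\alpha$.

\begin{dfn}
For a finite $G$-set $X$ with uniform probability measure $\nu$, and for $\delta>0$, the set $\Hom(a,\alpha,F,\delta,X)$ consists of the Boolean homomorphisms $\ph$ from the algebra generated by $\alpha_F$ to the algebra of subsets of $X$ such that
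\begin{itemize}
\item $\nu(g\ph(A)\mathbin\Delta\ph(gA))<\delta$ for all $A\in\alpha$ and $g\in F$,
\item $\sum_{A\in\alpha_F}|\nu(\ph(A))-\mu(A)|<\delta$.
\end{itemize}
For a normal chain $(H_j)_j$, the \textbf{sofic entropy} is
\[\heb_{\Sigma_{(H_j)}}(a):=\sup_\xi\ \inf_{\alpha\ge\xi,\,F,\,\delta}\ \limsup_j\frac{\log|\Hom(a,\alpha,F,\delta,G/H_j)|_\xi}{[G:H_j]}.\]
Here $\xi$ is a finite partition, $\alpha$ refines $\xi$, the symbol $|\cdot|_\xi$ counts restrictions to $\xi$, and $\log0=-\infty$.
\end{dfn}

In \cite{Carderi} an ultralimit replaces the upper limit. The difference will not matter, since our sets of homomorphisms will be either empty for all $j$ or non-empty for all large $j$.

\subsection{Maps between coprime levels}

\begin{lem}\label{lem:graph}
Let $p\in\mathcal P$, and let $n$ be a product of distinct primes in $\mathcal P\setminus\{p\}$. Let $P$ be a finite $Q_p$-set on which $w_+$ has no fixed point, and let $X$ be a finite $Q_n$-set. Then for every map $\psi:X\to P$,
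\[\bigl|\{(g,x)\in S\times X:\ \psi(gx)=g\psi(x)\}\bigr|\le\frac{1+\lambda}2\,|S|\,|X|.\]
\end{lem}

\begin{proof}
The diagonal action of $L$ on $P\times X$ factors through the coordinatewise action of $Q_{pn}=Q_p\times Q_n$. Let $f\in\ell^2(P\times X)$ be the indicator function of the graph $\{(\psi(x),x):x\in X\}$, so that $\|f\|^2=|X|$. Let $E$ be the orthogonal projection onto the $Q_{pn}$-invariant vectors.

The element $t=(w_+,1)\in Q_p\times Q_n$ moves the graph off itself, so $tf\perp f$. Since $Ef=E(f+tf)/2$, we get $\|Ef\|^2\le\|f\|^2/2$. Proposition \ref{prop:gap}, applied to the kernel of $E$, now gives
\[\frac1{|S|}\sum_{g\in S}\langle gf,f\rangle\le\|Ef\|^2+\lambda\bigl(\|f\|^2-\|Ef\|^2\bigr)\le\frac{1+\lambda}2\,|X|.\]
Finally, $\langle gf,f\rangle$ is the number of $x\in X$ with $\psi(gx)=g\psi(x)$.
\end{proof}

\subsection{Sofic entropy of profinite actions}

The next lemma is all that we need to know about the groups.

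\begin{lem}\label{lem:groups}
Each group $G$ in Theorem \ref{thmc} contains a copy of $L$ and finite index normal subgroups $N_p$, $p\in\mathcal P$, such that
\begin{enumerate}
\item $L(p)\subset N_p$ and $w_+\notin N_p$,
\item every $g\ne1$ lies in only finitely many $N_p$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G=\PSL_k(\bz)$, place $L$ in the upper left corner, and let $N_p$ consist of the classes of matrices which are scalar modulo $p$. Then (1) is clear. Also (2) holds, since an integer matrix which is scalar modulo infinitely many primes is scalar.

If $G$ is free, write $G=L*A$ with $A$ free, possibly trivial, and enumerate $G=\{g_1,g_2,\dots\}$. Let $\rho_p:G\to Q_p*A$ be the natural map. A free product of residually finite groups is residually finite \cite{Gruenberg}. So $Q_p*A$ has a finite index normal subgroup which avoids all the non-trivial elements among $\rho_p(w_+),\rho_p(g_1),\dots,\rho_p(g_p)$. Let $N_p$ be its preimage. Then (1) holds. If $g\ne1$, the finitely many syllables from $L$ in its reduced form are non-trivial modulo every large $p$. So $\rho_p(g)\ne1$ for all large $p$, and (2) follows.
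\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}]
Fix a bijection between $\mathcal P$ and $\bq$, and let $I_r\subset\mathcal P$ correspond to $\bq\cap(r,r+1)$. These sets are infinite, and none contains another. Let $H^r_j$ be the intersection of the $N_q$, where $q$ runs over the first $j$ primes of $I_r$. By Lemma \ref{lem:groups}(2), this is a normal chain. Put $a:=a^{(H^s_j)}$.

\smallskip
\textit{Suppose that $r=s$.} Fix $\alpha$, $F$ and $\delta$, and identify subsets of $G/H^s_j$ with their preimages in $X_a$. These finite algebras increase and generate the $\sigma$-algebra of $X_a$. So for all large $j$ there is a partition $(\ph(A))_{A\in\alpha_F}$ of $G/H^s_j$ with
\[\sum_{A\in\alpha_F}\mu(\ph(A)\mathbin\Delta A)<\delta/2.\]
Extend $\ph$ to unions of atoms. For $A\in\alpha$ and $g\in F$,
\[\mu(g\ph(A)\mathbin\Delta\ph(gA))\le\mu(\ph(A)\mathbin\Delta A)+\mu(gA\mathbin\Delta\ph(gA))<\delta.\]
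Thus $\ph\in\Hom(a,\alpha,F,\delta,G/H^s_j)$ for all large $j$, and the entropy is at least $0$.

\smallskip
\textit{Suppose that $r\ne s$.} Choose $p\in I_s\setminus I_r$ and put $P:=G/N_p$. There is an equivariant map $\theta:X_a\to P$. Given $\xi$, let $\alpha$ be its common refinement with the partition into fibres of $\theta$, and put $\delta:=(1-\lambda)/(2|\alpha|)$. It suffices to show that $\Hom(a,\alpha,S,\delta,X)$ is empty for $X=G/H^r_j$ and every $j$.

Suppose that it contains $\ph$. Define $\psi:X\to P$ by $\psi=y$ on $\ph(\theta^{-1}(y))$. Let $g\in S$ and $A\in\alpha$. If $x\in\ph(A)$ and $gx\in\ph(gA)$, then $\psi(gx)=g\psi(x)$, because $A$ lies in a fibre of $\theta$. Hence, for every $g\in S$,
\[\nu\{x:\psi(gx)\ne g\psi(x)\}\le\sum_{A\in\alpha}\nu(g\ph(A)\setminus\ph(gA))<\frac{1-\lambda}2.\]
On the other hand, by Lemma \ref{lem:groups}(1), the group $L$ acts on $P$ through $Q_p$, and $w_+$ has no fixed point there. It acts on $X$ through $Q_n$, where $n$ is the product of the first $j$ primes of $I_r$. Since $p\nmid n$, this contradicts Lemma \ref{lem:graph}.
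\end{proof}

\begin{rmk}
The weak incomparability theorem of \cite{AEprof}, for these groups, also follows from Lemma \ref{lem:graph}. Suppose that $a^{(H^s_j)}\prec a^{(H^r_j)}$ with $r\ne s$. The statistics of the fibres of $\theta$ can then be approximated in $a^{(H^r_j)}$, and hence in some $G/H^r_j$. This gives maps $\psi$ for which $\psi(gx)=g\psi(x)$ on a proportion of $S\times X$ arbitrarily close to $1$, which the lemma forbids.
\end{rmk}

\end{document}
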